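\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{theorem*}{Main Theorem}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}

\newcommand{\scal}[1]{\langle #1\rangle}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\sphere}{\mathbb S}
\newcommand{\fol}{\mathcal F}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\spin}{\mathfrak{spin}}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{Locally homogeneous leaves of composed Clifford foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
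For every Clifford system, we find all leaves of composed foliations that are locally homogeneous as abstract Riemannian manifolds. Apart from flat sphere bundles over curves, they are orbits. Outside some low-dimensional cases, one such regular leaf forces the whole foliation to be homogeneous.
\end{abstract}

\maketitle

A singular Riemannian foliation of a round sphere is \emph{homogeneous} if its leaves are the orbits of a group of isometries. Clifford systems are a main source of foliations without this property. Ferus, Karcher and M\"unzner~\cite{FKM} used them in codimension one, and Radeschi~\cite{Rad14} in arbitrary codimension. To a Clifford system $C=C_{m,k}=(P_0,\dots,P_m)$ on $\RR^{2l}$ one associates the map
\[
\pi_C:\sphere^{2l-1}\to\RR^{m+1},\qquad \pi_C(x)=(\scal{P_0x,x},\dots,\scal{P_mx,x}).
\]
As usual we exclude $l=m+1$. Then the fibers of $\pi_C$ are connected and form the \emph{Clifford foliation} $\fol_C$. Given a singular Riemannian foliation $(\sphere^m,\fol_0)$, the \emph{composed foliation} $\fol_0\circ\fol_C$ has the leaves
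\[
L=\pi_C^{-1}(rN),\qquad N\in\fol_0,\quad 0\le r\le1,
\]
where only $r=1$ occurs if $l=m$.

The homogeneous composed foliations were studied in~\cite{Rad14}, and Gorodski and Radeschi~\cite{GR} settled the two systems left open there. They found six examples for $C_{8,1}$, where $\pi_C$ is the octonionic Hopf fibration, and one for $C_{9,1}$. Their hypothesis is that a single group of ambient isometries is transitive on all leaves. We weaken it in three ways. We look at one leaf only, regular or singular. We use only its intrinsic metric. And we ask only that it be \emph{locally homogeneous}, meaning that any point can be taken to any other by an isometry between neighborhoods. In fact $N$ need not be a leaf of any foliation.

If $m\equiv0\bmod4$, the system $C$ is \emph{definite} when $P_0\cdots P_m=\pm Id$. Let us call $C$ \emph{classical} if $m\le2$, or if $m=4$ and $C$ is definite. For these systems every composed foliation is homogeneous~\cite{Rad12,Rad14}, so there is nothing to classify. Below, $S^j$ denotes a round sphere of any radius, and $S^i\times S^j$ denotes an orbit of a block subgroup $\SO(i+1)\times\SO(j+1)$.

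\begin{theorem*}
Let $C$ be a non-classical Clifford system, $N\subset\sphere^m$ any connected submanifold, and $L=\pi_C^{-1}(rN)$. Then $L$ is locally homogeneous if and only if one of the following holds.
\begin{itemize}
\item $N$ is an open subset of a submanifold listed, for the given $C$ and $r$, in Table~\ref{T}. In this case $L$ is open in an orbit of a compact subgroup of $\SO(2l)$.
\item $r=1$ and $N$ is a curve. In this case $L$ is locally isometric to $\RR\times\sphere^{l-1}$. It is open in an orbit if and only if $N$ lies in an orbit of a one-parameter group of rotations of a great $3$-sphere.
\end{itemize}
\end{theorem*}

\begin{table}[htb]
\centering\small
\begin{tabular}{|c|l|l|}\hline
$r$&$C$&$N$\\ \hline\hline
&any&point, $S^2$, great $S^3$, $S^1\times S^1$ in a great $S^3$\\
$r=1$&$l=8$&$S^5$, $S^6$, $S^7$, $S^8$, $S^5\times S^1$, $S^5\times S^2$, $S^6\times S^1$\\
&$C_{9,1}$&$S^9$\\ \hline
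&$C_{5,1}$&point, $S^5$\\
$0<r<1$&$C_{6,1}$&point, great circle, $S^5$, $S^6$\\
&$C_{9,1}$&point, $S^9$\\ \hline
&$C_{5,1}$, $C_{6,1}$, $C_{9,1}$&\\
$r=0$&indefinite $C_{4,2}$&arbitrary ($L$ does not depend on $N$)\\
&definite $C_{8,2}$&\\ \hline
\end{tabular}
\medskip
\caption{Homogeneous submanifolds $\pi_C^{-1}(rN)$.}\label{T}
\end{table}

One cannot relax the hypothesis to curvature homogeneity, since all the isoparametric hypersurfaces $\pi_C^{-1}(r\sphere^m)$ have that property. For foliations we obtain the following strengthening of the main theorem of~\cite{GR}. Here $\dim\fol_0$ is the dimension of the regular leaves, and leaves need not be closed.

\begin{corollary}\label{C1}
Let $C$ be non-classical. Assume that $\dim\fol_0\ge4$ if $C=C_{8,1}$, that $\dim\fol_0\ge2$ if $C=C_{6,1}$, and that $\dim\fol_0\ge1$ otherwise. The following are equivalent:
\begin{enumerate}
\item some regular leaf of $\fol_0\circ\fol_C$ is locally homogeneous;
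\item $\fol_0\circ\fol_C$ is homogeneous;
\item either $l=8$ and $\fol_0$ consists of the orbits of a connected group $H\subset\SO(m+1)$ containing a standard $\SO(6)$, or $C=C_{9,1}$ and $\fol_0$ has one leaf.
\end{enumerate}
If the assumption on $\dim\fol_0$ fails, then $\fol_0\circ\fol_C$ is inhomogeneous.
\end{corollary}

For $C_{8,1}$ there are seven groups $H$. They give the six foliations of~\cite{GR} and the foliation with one leaf. Three of the six also arise from $C_{5,1}$ or $C_{6,1}$, and should be added to the exceptions in~\cite[Theorem~1.2(2)]{GR}, which is quoted there from~\cite{Rad14}. The bounds $4$ and $2$ are sharp: the orbit foliations of $\SO(4)$ on $\sphere^8$ and of $\SO(2)$ on $\sphere^6$ have a great $S^3$, respectively a great circle, as a regular leaf. Below the bounds, it can even happen that each leaf is an orbit of its own group.

\begin{corollary}\label{C2}
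Up to congruence, exactly seven inhomogeneous composed foliations have the property that every leaf is an orbit. They are $\fol_{C_{9,1}}$ and the foliations $\fol_0\circ\fol_{C_{8,1}}$ with $\fol_0$ given by the trivial group, by the standard $\SO(3)\subset\SO(9)$, or by $\mathrm U(1)$ acting by scalars on the first summand of $\CC^j\oplus\RR^{9-2j}$, $1\le j\le4$.
\end{corollary}

The earlier results on single leaves that we know concern $N=\sphere^m$, that is, the isoparametric hypersurfaces and their focal manifolds $M_+=\pi_C^{-1}(0)$ and $M_-=\pi_C^{-1}(\sphere^m)$. Their homogeneity is studied in~\cite{FKM}, where homogeneous focal manifolds of inhomogeneous families already appear. We claim no novelty for the corresponding entries of Table~\ref{T}. From~\cite{FKM} we also borrow the use of joint eigenvectors of fourfold products of the $P_i$. Tang and Yan~\cite{TY} showed that $M_+$ is intrinsically inhomogeneous for $m=3$, and our formula~\eqref{ric} extends the one they use for the Ricci tensor of $M_+$.

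Section~\ref{prel} collects tools and checks the examples. Section~\ref{bdry} treats $r=1$, mainly through the Jacobi equation along the fibers of $\pi_C$. Section~\ref{int} treats $r<1$, by the Ricci tensor when the codimension is large and by rigidity when it is small compared with $l$. The corollaries are proved in Section~\ref{fols}.

\section{Preliminaries}\label{prel}

\subsection{Clifford systems}
For the facts recalled here see~\cite{FKM,Rad14}. Put $V=\RR^{2l}$ and identify $\RR^{m+1}$ with $\RR_C=\spn(P_0,\dots,P_m)$. Its elements are symmetric operators with $QQ'+Q'Q=2\scal{Q,Q'}Id$. The module $V$ is a sum of $k$ irreducible ones, and $l=k\delta(m)$, where $\delta(1),\dots,\delta(8)=1,2,4,4,8,8,8,8$ and $\delta(m+8)=16\delta(m)$.

A \emph{monomial} of degree $j$ is a product of $j$ orthonormal elements of $\RR_C$. It is a symmetric involution for $j=1,4$, and skew-symmetric for $j=2,3$. The monomials of degree $2$ span the Lie algebra of $\Spin(m+1)$, and $\pi_C$ is equivariant for this group.

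Each $P\in\sphere^m$ has eigenspaces $E_\pm=E_\pm(P)$ of dimension $l$, which are interchanged by the unit elements of $P^\perp\subset\RR_C$. We write $S(E)$ for the unit sphere of $E$. Then $\pi_C^{-1}(P)=S(E_+)$, while for $0\le r<1$
\begin{equation}\label{fib}
\pi_C^{-1}(rP)=\{ax_++bx_-:\ x_\pm\in S(E_\pm),\ x_-\perp P^\perp x_+\},
\end{equation}
where $a=\sqrt{(1+r)/2}$ and $b=\sqrt{(1-r)/2}$. We call the pairs $(x_+,x_-)$ in~\eqref{fib} \emph{admissible}.

From now on $C$ is non-classical, so $l\ge8$. If $l>8$, then $l\ge12$, and $l\ge2m$ unless $C=C_{9,1}$. If $l=8$ and $m<8$, then $3\le m\le6$ and $C$ is a subsystem of $C_{8,1}$ (see~\cite[\S3.1]{GR}). In that case
\begin{equation}\label{red}
\pi_C^{-1}(rN)=\pi_{C_{8,1}}^{-1}(N'),\qquad N'=rN\times\sqrt{1-r^2}\,\sphere^{7-m}\subset\sphere^8.
\end{equation}

\begin{lem}\label{mono}
Consider monomials in an orthonormal basis of $P^\perp$.
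\begin{enumerate}
\item Those of even degree $j$, $0<j<m$, are traceless on $E_\pm$.
\item None of degree $4$ is scalar on $E_+$.
\item If $m=8$, distinct monomials of degree $4$, any two of which share a factor, are linearly independent on $E_\pm$.
\end{enumerate}
\end{lem}
\begin{proof}
A monomial as in (1) anticommutes with $QQ'$, where $Q$ is one of its factors and $Q'$ is not. This gives (1), and (2) for $m\ge5$. For $m=4$, a monomial violating (2) would make $C$ definite. The monomials in (3) are orthogonal for the trace form, by (1).
\end{proof}

The next lemma uses a standard argument on reflexive spaces of operators, compare~\cite{La}. For $A\in\so(V)$ we write $A=A^0+A^1$, where $A^0$ commutes and $A^1$ anticommutes with $P$.

\begin{lem}\label{refl}
Let $T\subset P^\perp$ be a subspace of dimension $d$, with $l\ge2d$.
\begin{enumerate}
\item For $0\ne x\in E_+$, the vectors $v$ with $Tv\cap Tx=0$ are dense in $E_+$ and in $E_+\cap x^\perp$.
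\item A linear map $B:E_+\to E_-$ with $Bx\in Tx$ for all $x$ is the restriction of an element $X\in T$. In particular, if this holds for $B=A^1|_{E_+}$, then $A^1=XP$ and $[A,P]=2X$.
\end{enumerate}
\end{lem}
\begin{proof}
The other vectors $v$ lie in $\bigcup_{X\in S(T)}XTx$. This semialgebraic set has dimension at most $2d-1<l$ and is invariant under translation by $\RR x$, which gives (1). In (2) write $Bx=u(x)x$ with $u(x)\in T$. If $v\neq0$ and $Tv\cap Tx=0$, additivity of $B$ gives $u(v)=u(x+v)=u(x)$. Hence $B=u(x)$ on a dense set.
\end{proof}

\subsection{Killing fields and rigidity}\label{tools}
We use three classical results.

First, on the universal cover of a locally homogeneous Riemannian manifold the Killing fields span every tangent space~\cite{No,Si}.

Second, a subalgebra of $\so(l)$, with $l\ge8$ even, which is transitive on $\sphere^{l-1}$ has a transitive simple ideal. This ideal is $\so(l)$, $\mathfrak{su}(l/2)$, $\mathfrak{sp}(l/4)$, $\spin(7)$ with $l=8$, or $\spin(9)$ with $l=16$ (Montgomery--Samelson and Borel, see~\cite[7.13]{Be}). Its dimension therefore exceeds $\dim\so(l/2)$, and for $l=8$ it contains $\mathfrak{sp}(2)\cong\so(5)$.

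Third, let $S_1,\dots,S_p$ be the shape operators of a submanifold of a sphere for a basis of a normal space. The \emph{type number} at that point is at least $3$ if there are tangent vectors $X_1,X_2,X_3$ such that the $3p$ vectors $S_\alpha X_i$ are linearly independent. Allendoerfer's theorem states that if this holds everywhere on a connected submanifold, then any isometric immersion of it into the same sphere is congruent to the inclusion~\cite{Al}, \cite[Ch.~4]{DT}.

Let $\g(L)$ be the algebra of all $A\in\so(V)$ that are everywhere tangent to $L$. If $L$ has type number at least $3$, its open subsets span $V$, so each local Killing field extends to a unique element of $\so(V)$. If $L$ is also locally homogeneous, it follows that
\begin{equation}\label{ext}
\g(L)x=T_xL\qquad\text{for all }x\in L.
\end{equation}

\subsection{The examples}\label{ex}
We check that Table~\ref{T} consists of orbits, starting with $r=1$.

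Let $W\subset\RR_C$ have dimension $4$. Its centralizer is $\Sp(l/4)$, which is transitive on $S(E_+(P))$ for every $P\in S(W)$. So if $N$ is an orbit of a subgroup of $\SO(W)$, the lift of that subgroup and $\Sp(l/4)$ together are transitive on $\pi_C^{-1}(N)$. This covers the first row and the curves in the Main Theorem.

The $\so(6)$-module $\so(9)$ splits as $\so(6)\oplus(\RR^3\otimes\RR^6)\oplus\so(3)$. Hence the connected groups $H$ with $\SO(6)\subset H\subset\SO(9)$ are, up to conjugacy,
\[
\SO(j)\ (6\le j\le9),\quad \SO(6)\times\SO(2),\quad\SO(6)\times\SO(3),\quad\SO(7)\times\SO(2).
\]
Their orbits of dimension at least $5$ make up the second row. Each $P\in\sphere^8$ is fixed by a standard $\SO(5)\subset H$, whose lift $\Sp(2)$ is transitive on the Hopf fiber over $P$. So the orbits of the lift of $H$ to $\Spin(9)$ are the preimages of the $H$-orbits. By~\eqref{red}, all entries with $l=8$ are now accounted for.

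For $C_{9,1}$, the group $\Spin(10)$ is transitive on each $\pi_C^{-1}(r\sphere^9)$~\cite{FKM}, so the fibers of $\pi_C$ are orbits too. For the definite $C_{8,2}$, the manifold $M_+\subset\RR^{16}\oplus\RR^{16}$ consists of the points $(y_1,y_2)/\sqrt2$ with $y_1,y_2$ in antipodal Hopf fibers. It is a $\Spin(9)$-orbit, because $\Spin(8)$ is transitive on the product of the unit spheres of its half-spin modules.

\medskip
In the remainder, $d=\dim N$. At a point $P\in N$ we write $P^\perp=T\oplus\nu$ for the tangent and normal spaces of $N$ in $\sphere^m$, and $\sigma$ for its second fundamental form.

\section{The case $r=1$}\label{bdry}

Here $L$ is the unit sphere bundle of the vector bundle $E_+\to N$, and
\[
T_xL=(E_+\cap x^\perp)\oplus Tx.
\]
We call the summands vertical and horizontal. The map $\pi_C:L\to\frac12N$ is a Riemannian submersion whose fibers are great spheres. For $v,v'$ vertical and $X\in T$, the second fundamental form of $L$ in the sphere satisfies
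\begin{equation}\label{II}
II(v,v')=0,\qquad II(v,Xx)=(Xv)^\perp.
\end{equation}

The horizontal spaces come from the connection that $E_+$ inherits from $V$. Differentiating $Ps=s$ shows that the $E_-$-component of $ds(X)$ is $\frac12Xs$, for any section $s$ of $E_+$. Hence the curvature is $R(X,Y)=\frac14[X,Y]$. Clifford multiplication is parallel for this connection and the Levi-Civita connection of $\sphere^m$.

\subsection{Case I: $l\ge2d$}

\begin{lem}\label{proj}
Every Killing field on the preimage of an open subset of $N$ projects to a vector field on that subset.
\end{lem}
\begin{proof}
Fix $P$, and write the horizontal part of the field at $x\in S(E_+)$ as $u(x)x$, with $u(x)\in T$. We must show that $u$ is constant.

Let $\gamma(t)=\cos t\,x+\sin t\,v$ be a great circle in $S(E_+)$. Define an endomorphism $\Theta$ of $T$ by $\scal{\Theta X,Y}=\scal{X\gamma',Y\gamma}$. It is skew-symmetric and independent of $t$. Since $(\Theta X)x$ is the projection of $Xv$ to $Tx$, we have $|\Theta X|\le|X|$, with equality only if $Xv\in Tx$.

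In the trivialization $X\mapsto X\gamma$ of the horizontal bundle along $\gamma$, the covariant derivative is $\frac d{dt}+\Theta$. The Jacobi operator is $-\Theta^2$, by~\eqref{II} and the Gauss equation. As the fiber is totally geodesic, the horizontal part of a Killing field is a Jacobi field along $\gamma$. Thus
\begin{equation}\label{jac}
u''+2\Theta u'=0.
\end{equation}
The odd part $u_1$ and the even part $u_0$ of $u$ under $x\mapsto-x$ also satisfy~\eqref{jac}.

From $e^{-2\pi\Theta}u_1'=-u_1'$ we see that $u_1'$ involves only the eigenvalues $\pm i/2$ of $\Theta$. So $u_1''+u_1$ is constant along $\gamma$, and being odd it vanishes. The extension of $u_1$ to $E_+$ that is homogeneous of degree one is thus linear on every plane, hence linear. Equation~\eqref{jac} now reads $u_1(x)=2\Theta u_1(v)$. Since $l>d$, we can choose $v\in\ker u_1$, and we get $u_1=0$.

Similarly $u_0'$ involves only the eigenvalues $0$ and $\pm i$. Its component in $\ker\Theta$ vanishes because $u_0$ is bounded. So $X=du_0(v)$ satisfies $|\Theta X|=|X|$, that is, $Xv\in Tx$. By Lemma~\ref{refl}(1), $du_0(v)=0$ for a dense set of $v$. Hence $u_0$ is constant.
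\end{proof}

\begin{prop}
If $L$ is locally homogeneous and $d\ge2$, then $N$ is open in a great $S^3$, or in an $S^2$ or $S^1\times S^1$ contained in a great $S^3$.
\end{prop}
\begin{proof}
Pull everything back to the universal cover of $N$. By Lemma~\ref{proj}, the Killing fields whose projection vanishes at $P$ restrict to a transitive subalgebra of $\so(E_+(P))$. Let $\mathfrak s$ be its transitive simple ideal. The vertical Killing fields are the kernel of the isotropy representation in $\so(T)$. Since $\dim\mathfrak s>\dim\so(T)$, the ideal formed by their restrictions contains $\mathfrak s$. A vertical Killing field is a section of $\so(E_+)$, and it is parallel because its flow preserves the horizontal spaces. Therefore $\mathfrak s$ commutes with the holonomy algebra of $E_+$. By irreducibility, every symmetric element of the associative algebra $\mathcal A$ generated by the holonomy algebra is scalar.

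Consider the planes in $P^\perp$ obtained from tangent planes of $N$ by parallel transport of $T\sphere^m$ along curves in $N$, and let $F$ be their span. For an orthonormal basis $X,Y$ of such a plane, $XY\in\mathcal A$ by the Ambrose--Singer theorem.

If two of the planes met trivially, the anticommutator of the corresponding elements would be a scalar plus a nonzero multiple of a monomial of degree $4$. This contradicts Lemma~\ref{mono}(2). So the planes meet pairwise, and either $\dim F\le3$ or they all contain a unit vector $Y$. In the second case $YX\in\mathcal A$ for all $X\in F\cap Y^\perp$. If $\dim F\ge4$, then $\mathcal A$ contains a monomial $YX_1\cdot YX_2\cdot YX_3=-YX_1X_2X_3$, which is again impossible. Thus $\dim F\le3$. Now $F$ extends to a parallel subbundle containing $TN$, so the subspace $F\oplus\RR P$ of $\RR_C$ is constant along $N$. Hence $N$ lies in a great $S^3$.

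Suppose $d=2$. The Killing fields project to a transitive algebra of Killing fields on $N$, and their flows preserve the connection of $E_+$. So the Gauss curvature of $N$ and $|\nabla R|$ are constant. For an orthonormal frame $X,Y$ we have
\[
2(\nabla_ZR)(X,Y)=\sigma(Z,X)Y+X\sigma(Z,Y),
\]
so $|\sigma|$ is constant too. Hence $N$ has constant principal curvatures in $S^3$, and is open in a sphere or in a product of two circles.
\end{proof}

If $d=1$, the connection is flat and $L$ is locally a product $\RR\times\sphere^{l-1}$. Suppose that $L$ is open in an orbit. By Lemma~\ref{refl}(2), each $A\in\g(L)$ induces the Killing field $P\mapsto[A,P]$ on $N$. So $N$ lies in an orbit of a one-parameter group of rotations of $\spn N$. A Killing field on a curve that vanishes at a point is zero. Thus the elements of $\g(L)$ commuting with $\spn N$ are transitive on $S(E_+)$. By Lemma~\ref{mono}(2), $\dim\spn N\le4$, as claimed in the Main Theorem.

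\subsection{Case II: $l<2d$}
Either $C=C_{9,1}$ and $d=9$, which is in the table, or $l=8$. In the latter case we may take $C=C_{8,1}$, by~\eqref{red}, and it remains to consider $5\le d\le7$.

\begin{lem}\label{type1}
The type number of $L$ is at least $3$.
\end{lem}
\begin{proof}
The normal space of $L$ at $x$ is $\nu x$. Choose orthonormal $Q_1,Q_2,Q_3\in P^\perp$ such that the first $8-d$ of them span $\nu$. The monomials in $P,Q_1,Q_2,Q_3$, applied to $x$, span an $8$-dimensional subspace $V_1$. Put $X_1=Q_1Q_2Q_3x$, and take unit vectors $X_2\in V_1^\perp\cap E_-$ and $X_3\in V_1^\perp\cap E_+$. Then $X_1,X_2$ are horizontal and $X_3$ is vertical.

By~\eqref{II}, the vertical parts of $S_\alpha X_1$ and $S_\alpha X_2$ are $-Q_\alpha X_1\in V_1$ and $-Q_\alpha X_2\in V_1^\perp$, and these vectors are orthonormal. The vectors $S_\alpha X_3=-Q_\alpha X_3$ are horizontal and orthonormal.
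\end{proof}

Clifford multiplication identifies $\so(16)$ with $\Lambda^2\RR^9\oplus\Lambda^3\RR^9$. Let $\h\subset\Lambda^2\RR^9=\so(9)$ be the algebra of linear fields tangent to $N$.

\begin{lem}\label{split}
We have $\g(L)=\h\oplus\mathfrak m$, where $\mathfrak m$ consists of the $\eta\in\Lambda^3\RR^9$ such that $P\wedge Q\wedge\eta=0$ for all $P\in N$ and $Q\in\nu_PN$.
\end{lem}
\begin{proof}
Let $A\in\Lambda^2$ and $\eta\in\Lambda^3$. Then $A+\eta$ is tangent to $L$ if and only if $\scal{Ax,Qx}+\scal{\eta x,Qx}=0$ for all such $P,Q$ and all $x\in S(E_+(P))$. By equivariance of $\pi_C$, the first term does not depend on $x$, and it always vanishes exactly when $A\in\h$. The second term equals $\scal{(Q\wedge\eta)x,x}$. The monomials of $Q\wedge\eta$ that contain $P$ interchange $E_\pm$ and contribute nothing. The others are traceless and linearly independent on $E_+$, by Lemma~\ref{mono}. So the two terms must vanish separately, and the second does so exactly when $P\wedge Q\wedge\eta=0$.
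\end{proof}

\begin{lem}\label{dec}
Either $N$ is open in a round $S^7$, or every $\eta\in\mathfrak m$ is decomposable.
\end{lem}
\begin{proof}
The $6$-form $\varphi=*\eta$ satisfies $i_Qi_P\varphi=0$ for $Q\in\nu$. Thus $\psi=i_P\varphi$ lies in $\Lambda^5T$. Let $\sigma_Q$ be the shape operator of $N$. Differentiating in a direction $X\in T$ gives
\begin{equation}\label{diff}
i_Qi_X\varphi=i_{\sigma_QX}\psi.
\end{equation}
Hence $i_Xi_{\sigma_QX}\psi=0$ for all $X$, and so $i_Xi_Y\psi=0$ for eigenvectors $X,Y$ of $\sigma_Q$ with different eigenvalues. This means that $\psi$ is a sum of $5$-forms on single eigenspaces. At most one eigenspace has dimension $5$ or more, so there is a number $\lambda_Q$ with $i_{\sigma_QX}\psi=\lambda_Qi_X\psi$ for all $X$.

By~\eqref{diff}, the $5$-form $i_{Q+\lambda_QP}\varphi$ is annihilated by $T$. It vanishes, because $T$ has codimension at most $4$ in $\RR^9$. So $\ker\varphi$ contains $8-d$ independent vectors orthogonal to $T$. If $\dim\ker\varphi\ge2$, then $\varphi$ is a $6$-form in at most seven variables, hence decomposable, and so is $\eta$. Otherwise $d=7$ and the line $\ker\varphi$ is orthogonal to every tangent space of $N$. Then $N$ lies in an affine hyperplane.
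\end{proof}

\begin{prop}
If $L$ is locally homogeneous, then $N$ is open in an orbit of a connected group $H\subset\SO(9)$ containing a standard $\SO(6)$.
\end{prop}
\begin{proof}
We may assume that $N$ is not open in an $S^7$. By Lemma~\ref{type1}, \eqref{ext} holds. We show that $\h$ is transitive on $N$ and contains a standard $\so(6)$.

Suppose $\mathfrak m\ne0$. By Lemma~\ref{dec}, any nonzero $\eta\in\mathfrak m$ is a multiple of a monomial $Y_1Y_2Y_3$. Put $U=\{Y_1,Y_2,Y_3\}^\perp$. The equation $P\wedge Q\wedge\eta=0$ says that the $U$-components of $P$ and $Q$ are linearly dependent. Therefore $\so(U)\subset\h$. Moreover $\eta$ commutes with the $Y_i$, so $d\pi_C(\eta x)\in U\cap P^\perp$ for $x\in S(E_+(P))$, and this vector is zero if $P\perp U$. In both cases it lies in $\so(U)P$. So by Lemma~\ref{split} and~\eqref{ext}, $\h$ is transitive on $N$.

Suppose $\mathfrak m=0$. Then $\h$ is transitive on $N$, and its isotropy algebra at $P$ is transitive on $S(E_+)=\sphere^7$. So the isotropy algebra contains a copy of $\so(5)$. The nontrivial irreducible real representations of $\so(5)$ of dimension at most $8$ have dimension $5$ or $8$. Since $T$ is invariant and $5\le d\le7$, this $\so(5)$ acts in the standard way on a subspace $\RR^5\subset T$, and trivially on its complement $\RR^4\subset\RR^9$. As $\h$ maps equivariantly onto $T$, it has a submodule isomorphic to $\RR^5$. Every such submodule of $\so(9)$ has the form $e\wedge\RR^5$ with $e\in\RR^4$. Hence $\h\supset\so(\RR e\oplus\RR^5)$.
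\end{proof}

This proves the Main Theorem for $r=1$.

\section{The case $r<1$}\label{int}

If $r=0$, we take $N$ to be a point.

When $l=8$, we apply Section~\ref{bdry} to the submanifold $N'$ of~\eqref{red}. If $d=0$, then $N'$ is a round $S^{7-m}$, and it is great exactly when $r=0$. This leaves $m=5,6$, or $m=4$ and $r=0$. If $d>0$, the normal vector of $N'$ obtained by varying $r$ has two distinct principal curvatures, whose eigenspaces are tangent to the two factors. So $N'$ must be open in one of the products in the first two rows of Table~\ref{T}, and the factors must match. This gives $S^5$ for $m=5$, and a great circle, $S^5$ or $S^6$ for $m=6$.

For the rest of the section we assume $l>8$, and we put $q=\dim\nu=m-d$.

\subsection{A quartic function on the fibers}
Fix $P$ and an orthonormal basis $Q_1,\dots,Q_m$ of $P^\perp$ whose first $q$ members span $\nu$. Write $Q_I$ for the monomial with index set $I$. For $|K|=3$ and $|I|=4$ set
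\[
\tau_K=\scal{Q_Kx_+,x_-},\qquad\omega_I(y)=\scal{Q_Iy,y}.
\]
Let $\tau$ and $\omega$ be the vectors of these components with $K,I\subset\{1,\dots,q\}$. On admissible pairs, or equivalently on $\pi_C^{-1}(rP)$, define
\[
f=|\tau|^2+|a^2\omega(x_+)+b^2\omega(x_-)|^2.
\]
This does not depend on the basis of $\nu$. Because of the action of $\Spin(m)$, whether $f$ is constant depends on $\nu$ only through $q$.

\begin{prop}\label{f}
Suppose that $4\le q\le m\le9$, with $q=m$ if $r=0$; or that $r=0$ and $q=m\in\{3,10\}$. If $f$ is constant, then either $C=C_{9,1}$ and $q=9$, or $C$ is the definite $C_{8,2}$ and $r=0$.
\end{prop}
\begin{proof}
If $m=3$, then $f=\tau_{123}^2$ takes the values $0$ and $1$.

If $m=4$, split $V=V^+\oplus V^-$ into the eigenspaces of $PQ_1Q_2Q_3Q_4$. Both are nonzero, and since $l\ge12$ we may assume that $V^+$ is reducible. Then $V^+$ contains admissible pairs, and these have $\tau=0$ and $f=r^2$. Pairs with $x_\pm\in V^\pm$ have $\tau=0$ and $f=1$.

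For $m\ge5$ we compute the mean of $f$. Choose $x_+$ uniformly, and then $x_-$ uniformly among the admissible vectors. This measure is symmetric in $x_+$ and $x_-$, being the limit of the normalized product measures on $\{\sum_j\scal{Q_jx_+,x_-}^2<\epsilon\}$. Since $Q_I$ is a traceless symmetric involution of $E_\pm$, the mean of $\omega_I(x_\pm)^2$ is $2/(l+2)$. For fixed $x_+$, the means of $\tau_K^2$ and of $\omega_I(x_-)$ are
\[
\frac{1-\sum_{j\notin K}\omega_{K\cup\{j\}}(x_+)^2}{l-m}
\quad\text{and}\quad
-\frac{\sum_{j}\scal{Q_IQ_jx_+,Q_jx_+}}{l-m}=\frac{8-m}{l-m}\,\omega_I(x_+),
\]
where $1\le j\le m$. Hence the mean of $f$ is
\begin{equation}\label{mean}
\bar f=\frac{\binom{q+1}4(l-2m+8)+\binom q4(l-8)r^2}{(l+2)(l-m)}.
\end{equation}
The same computation applies to a submodule of dimension $2l'$ with $l'>m$. If $f$ is constant, then~\eqref{mean} must take the same value at $l$ and at $l'$.

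For $m=5,6,7$, the value at $8$ is $\frac15\binom{q+1}4$, whereas $\bar f\le\frac2{l+2}\binom{q+1}4$ and $l\ge16$. For $m=8$, the value is proportional to $1/(l+2)$ on the range $l\ge16$. For $m=9$, the coefficients of the two binomials are smaller at $l\ge32$ than at $16$. Three cases remain.

\smallskip
\emph{1. $C=C_{8,2}$.} Write $V=V_1\oplus V_2$ with irreducible summands. All unit pairs $x_+\in V_1\cap E_+$, $x_-\in V_2\cap E_-$ are admissible and have $\tau=0$. For $q=4$, the numbers $\omega(x_\pm)$ vary independently in $[-1,1]$, so $f$ is not constant. For $q\ge5$, the group $\Spin(q)$ is transitive on the unit sphere of a half-spin module of $\Spin(8)$. So on that sphere $|\omega|^2$ equals its mean:
\begin{equation}\label{norm}
|\omega|^2=\tfrac15\tbinom q4.
\end{equation}
If $f$ is constant, then so is $\scal{\omega(x_+),\omega(x_-)}$. The operator $\sum_I\omega_I(x_+)Q_I$ is then scalar and traceless on $V_2\cap E_-$, hence zero there. By Lemma~\ref{mono}(3), this forces $q=8$. If $C$ were indefinite, the $\Spin(8)$-modules $V_1\cap E_+$ and $V_2\cap E_-$ would be isomorphic and we could arrange $\omega(x_-)=\omega(x_+)$, a contradiction. So $C$ is definite. Finally $f=14(a^4+b^4)=7+7r^2$ on our pairs, while $\bar f=7+\frac{35}9r^2$. Thus $r=0$.

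\smallskip
\emph{2. $C=C_{9,1}$ and $q\le8$.} Here $r>0$. Put $Q_0=P$ and divide the indices into the pairs $\{1,2\},\{3,4\},\{5,6\},\{7,8\},\{9,0\}$. The ten monomials indexed by unions of two pairs are commuting symmetric involutions. Let $y$ be a joint unit eigenvector. Each $Q_j$ anticommutes with one of the ten, so $\pi_C(y)=0$, and $y=(x_++x_-)/\sqrt2$ for an admissible pair. Each of the ten monomials whose factors lie in $\RR P\oplus\nu$ contributes $1$ to $f(x_+,x_-)$. We are free to choose $\nu$, and we take it to be spanned by the following $Q_j$.
\[
\begin{array}{|c|c|c|c|c|}\hline
q&4&5&6&7\\ \hline
j&1,\dots,4&1,\dots,4,9&1,\dots,6&1,\dots,6,9\\ \hline
f\ge&1&3&3&6\\ \hline
\bar f\le&19/63&65/63&165/63&350/63\\ \hline
\end{array}
\]
In each column $f>\bar f$.

For $q=8$ take $j=1,\dots,8$. The vectors $x_\pm$ are eigenvectors of $Q_1\cdots Q_8$, so they lie in half-spin modules, and $|\omega(x_\pm)|^2=14$ by~\eqref{norm}. With $s=\frac14|\omega(x_+)+\omega(x_-)|^2\ge6$ we get
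\[
f\ge s+r^2(14-s)\ge6+8r^2>6+\tfrac{40}9r^2=\bar f.
\]

\smallskip
\emph{3. $m=10$ and $r=0$.} A joint eigenspace of the same ten monomials is invariant under $Q_{10}$ and $Q_1Q_3Q_5Q_7Q_9$. These two operators anticommute, so the eigenspace contains a unit vector $y$ with $\scal{Q_{10}y,y}=0$. Then $y\in M_+$ and $f(y)\ge10$, whereas $\bar f<330/34<10$.
\end{proof}

\subsection{The Ricci tensor}
Write $T_1,\dots,T_d$ for $Q_{q+1},\dots,Q_m$, let Greek indices run from $1$ to $q$, and put $\rho=\sqrt{1-r^2}$. At $x\in\pi_C^{-1}(rP)$, the normal space of $L$ in the sphere has the orthonormal basis
\[
\xi=\rho^{-1}(Px-rx)=bx_+-ax_-,\qquad Q_1x,\ \dots,\ Q_qx.
\]
The vectors $T_ix$ are tangent to $L$, orthonormal, and orthogonal to the fiber. Let $\Pi$ be the orthogonal projection of $V$ onto $T_xL$. Along a curve $x(t)$ in $L$ we have $\scal{\pi_C(x)'',Q}=2\scal{Qx,x''}+2\scal{Qx',x'}$ for $Q\in\RR_C$. So the shape operators for this basis are
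\begin{equation}\label{shape}
\begin{split}
S_0&=\rho^{-1}\Big(r\Pi-\Pi P\Pi-\frac2r\sum_iT_ix\otimes T_ix\Big),\\
S_\alpha&=-\Pi Q_\alpha\Pi+\frac2r\sum_{i,j}\scal{\sigma(T_i,T_j),Q_\alpha}\,T_ix\otimes T_jx.
\end{split}
\end{equation}
The terms with sums are absent when $d=0$, in particular when $r=0$.

\begin{lem}\label{ricci}
If $q\ge4$ and $|\Ric|$ is constant on $L$, then $f$ is constant.
\end{lem}
\begin{proof}
We work on the fiber over $rP$. There $\scal{Zx,x}$ is constant whenever $Z$ is a product of at most three elements of $\RR_C$. In particular the traces of the operators~\eqref{shape} are constant.

The unit vectors $Q_\alpha\xi$ and $Q_\alpha Q_\beta x$, for $\alpha\ne\beta$, are tangent to $L$ and orthogonal to the $T_ix$. Substituting $\Pi=Id-x\otimes x-\xi\otimes\xi-\sum Q_\beta x\otimes Q_\beta x$ for the middle factor, we get
\begin{align*}
(\Pi P\Pi)^2&=\Pi-\rho^2\sum_\alpha Q_\alpha\xi\otimes Q_\alpha\xi,\\
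(\Pi Q_\alpha\Pi)^2&=\Pi-Q_\alpha\xi\otimes Q_\alpha\xi-\sum_{\beta\ne\alpha}Q_\alpha Q_\beta x\otimes Q_\alpha Q_\beta x.
\end{align*}
The Gauss equation $\Ric=(\dim L-1)\Pi+\sum_{i=0}^q\big((\tr S_i)S_i-S_i^2\big)$ therefore takes the form
\begin{equation}\label{ric}
\Ric=c\,\Pi+\Pi Y\Pi+\Gamma+\Delta,
\end{equation}
where $c\in\RR$ and $Y\in\RR P\oplus\nu$ are constant, and
\begin{align*}
\Gamma&=2\sum_\alpha Q_\alpha\xi\otimes Q_\alpha\xi+2\sum_{\alpha<\beta}Q_\alpha Q_\beta x\otimes Q_\alpha Q_\beta x,\\
\Delta&=\sum_j(z_j\otimes T_jx+T_jx\otimes z_j).
\end{align*}
Each $z_j$ is a combination, with constant coefficients, of the tangent vectors $T_ix$, $PT_ix$ and $Q_\alpha T_ix$.

Now expand $\tr\Ric^2$. The traces of $\Pi Y\Pi$ and of its square are polynomials in the numbers $\scal{Yn,n'}$ with $n,n'\in\{x,\xi,Q_\alpha x\}$, so they are constant. So are $\tr\Gamma$, $\tr(Y\Gamma)$, $\tr\Delta$ and the numbers $\scal{z_i,T_jx}$. We have $\tr(\Gamma\Delta)=0$. Both $\tr(Y\Delta)$ and $\tr\Delta^2$ have the form $\scal{Zx,x}$, with $Z$ a constant combination of monomials of degree at most $4$.

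For distinct indices,
\begin{gather*}
\scal{Q_\alpha\xi,Q_\beta Q_\gamma x}=\pm\tau_{\alpha\beta\gamma},\\
\scal{Q_\alpha Q_\beta x,Q_\gamma Q_\delta x}=\pm\big(a^2\omega(x_+)+b^2\omega(x_-)\big)_{\alpha\beta\gamma\delta},
\end{gather*}
while two different vectors in $\Gamma$ with a common index are orthogonal. Hence $\tr\Gamma^2=24f+\mathrm{const}$. Altogether
\begin{equation}\label{ric2}
|\Ric|^2=24f+\scal{Zx,x}+\mathrm{const},
\end{equation}
where $Z$ is a constant combination of monomials of degree $4$ in $P,Q_1,\dots,Q_m$, and $Z=0$ if $d=0$.

If $d>0$, then $m\ge5$. The finite group generated by $P$ and the products $Q_iQ_j$, $1\le i<j\le m$, preserves the fiber and $f$. Each monomial of degree $4$ anticommutes with one of these generators. So averaging~\eqref{ric2} over the group removes the term $\scal{Zx,x}$.
\end{proof}

Lemma~\ref{ricci} and Proposition~\ref{f} prove the Main Theorem for $4\le q\le m\le9$.

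\subsection{The rigid range}
It remains to treat $q\le3$ or $m\ge10$. The case $C=C_{9,1}$, $q=0$ is in the table, and we exclude it from now on. We assume that $L$ is locally homogeneous and derive a contradiction.

\begin{lem}\label{type2}
The type number of $L$ is at least $3$.
\end{lem}
\begin{proof}
Let $p=q+1$ be the codimension, and let $\mathcal V$ be the tangent space of the fiber at $x$. Then $\dim\mathcal V=2l-m-2>4p$. Indeed $2l-m-2\ge18$ always holds, and $2\delta(m)>5m+6$ for $m\ge10$.

The operators $Q-r\scal{Q,P}Id$, with $Q\in\RR P\oplus\nu$, form a $p$-dimensional space $\mathcal Q$ whose nonzero elements are invertible. By~\eqref{shape}, the shape operators restrict on $\mathcal V$ to the maps $\Pi D$, $D\in\mathcal Q$. Let $\mathcal N=\ker\Pi$, of dimension $p+1$. For $j=1,2,3$ in turn, choose $X_j\in\mathcal V$ outside
\[
\bigcup_{0\ne D\in\mathcal Q}D^{-1}\Big(\mathcal N+\sum_{i<j}\mathcal QX_i\Big).
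\]
This is possible, because the set has dimension at most $(p-1)+(p+1)+2p=4p$. Then the sum $\mathcal N+\mathcal QX_1+\mathcal QX_2+\mathcal QX_3$ is direct, as required.
\end{proof}

For $C_{9,1}$, Lemma~\ref{refl} does not apply to $P^\perp$, and we need a substitute. Let $J=P_0\cdots P_9$. It is a complex structure that anticommutes with $\RR_C$. The operators $R_j=JQ_j$, $1\le j\le9$, form a system of type $C_{8,1}$ on each of $E_\pm$. Put $w(x)=\sum_j\scal{R_jx,x}Q_j\in P^\perp$. This map is $\Spin(9)$-equivariant, and $|w(x_\pm)|=1$. So on $\pi_C^{-1}(rP)$,
\begin{equation}\label{w}
|w(x)|=|a^2w(x_+)+b^2w(x_-)|\ge r.
\end{equation}

\begin{lem}\label{refl9}
Let $C=C_{9,1}$. A linear map $B:E_+\to E_-$ with $Bx\in P^\perp x$ for all $x$ is the restriction of an element of $P^\perp\oplus\RR J$.
\end{lem}
\begin{proof}
The maps $JB$ form a $\Spin(9)$-submodule of $\mathrm{End}(E_+)=\bigoplus_{j=0}^4\Lambda^j\RR^9$, whose summands are irreducible and pairwise inequivalent. If $R_1x=x$, then $JBx\in\spn_j(R_jx)$ lies in $\RR x\oplus\ker(R_1+Id)$. The operators $R_2R_3$, $R_1R_2R_3$ and $R_2R_3R_4R_5$ preserve $\ker(R_1-Id)$ and are not scalar on it, so they do not belong to the submodule. Hence the submodule lies in $\Lambda^0\oplus\Lambda^1$.
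\end{proof}

\begin{lem}\label{normal}
Every $A\in\g(L)$ satisfies $[A,\RR_C]\subset\RR_C$.
\end{lem}
\begin{proof}
The spaces $\RR P\oplus\nu_PN$, for $P\in N$, span $\RR_C$. So it suffices to fix $P\in N$ and to show that $[A,Q]\in\RR_C$ for $Q=P$ and for unit $Q\in\nu$. For all these $Q$ we have $\scal{Ax,Qx}=0$ on the fiber over $rP$.

Assume first that $C\ne C_{9,1}$, so that $l\ge2m$. Taking $Q=P$ gives $\scal{A^1x_+,x_-}=0$ for all admissible pairs. That is, $A^1x_+\in P^\perp x_+$ for all $x_+$. By Lemma~\ref{refl}, $A^1=XP$ with $X\in P^\perp$. Thus $A^1\in\spin(m+1)$ and $[A,P]\in\RR_C$. For $Q\in\nu$ we now get
\begin{equation}\label{tan}
0=r\scal{Q,X}+ab\scal{[Q,A^0]x_+,x_-}.
\end{equation}
The last term is odd in $x_-$, so it vanishes. The symmetric operator $[Q,A^0]$ interchanges $E_\pm$, and Lemma~\ref{refl} shows that it lies in $P^\perp$.

Now let $C=C_{9,1}$, so that $1\le q\le3$ and $r>0$. Lemma~\ref{refl9} gives $A^1=XP+cJ$, and~\eqref{tan} acquires the term $-c\scal{w(x),Q}$, which is even in $x_-$. So this term is constant on the fiber. By~\eqref{w} and equivariance, $c=0$. Next, Lemma~\ref{refl9} gives $[Q,A^0]=X'+c'JP$ with $X'\in P^\perp$. The left side anticommutes with $Q$, so $\scal{X',Q}Id+c'JPQ=0$. Since $JPQ$ is not scalar, $c'=0$.
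\end{proof}

Let $G_0$ be the identity component of the centralizer of $\RR_C$ in $\SO(V)$. By Lemma~\ref{normal}, $\g(L)$ lies in the Lie algebra of $G=\Spin(m+1)\cdot G_0$. By Lemma~\ref{type2}, \eqref{ext} holds. So if $r>0$, the stabilizer of $P$ in $G$ is transitive on the fiber over $rP$, and hence on admissible pairs. For every $r$, it follows that $G$ is transitive on $M_+$. We go through the values of $m$.

If $m=3$ or $m=10$, consider the function $f$ for $r=0$ and $\nu=P^\perp$. It equals $\sum_{|I|=4}\scal{P_Iy,y}^2$ at $y\in M_+$, so it is $G$-invariant. This contradicts Proposition~\ref{f}.

If $m\ge11$, choose $y\in M_+$ in an irreducible submodule. Then $\dim G_0y\le4k$ by Schur's lemma, and we reach the contradiction
\[
\dim Gy\le\tfrac12m(m+1)+4k<2k\delta(m)-m-2=\dim M_+.
\]

If $4\le m\le9$, then $q\le3$ forces $r>0$. The function $f$ for this $r$, with $P^\perp$ in place of $\nu$, is invariant under the stabilizer of $P$, hence constant. By Proposition~\ref{f}, $C=C_{9,1}$. The elements of $\g(L)$ that fix $P$ are transitive on the fiber over $rP$. By~\eqref{w}, they are then transitive on $S(P^\perp)$. But they preserve the proper nonzero subspace $T$.

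This completes the proof of the Main Theorem.

\section{From leaves to foliations}\label{fols}

We use two standard properties of a singular Riemannian foliation of a sphere. The distance to a union of leaves is constant along each leaf. Also, the endpoint maps of basic normal fields along a regular leaf are submersions onto leaves, and all leaves arise in this way~\cite{AT}. In particular, the foliation is determined by its regular part.

\begin{lem}\label{one}
If a regular leaf $N$ of $(\sphere^8,\fol_0)$ occurs in the second row of Table~\ref{T}, then $\fol_0$ is the orbit foliation of a connected group containing a standard $\SO(6)$.
\end{lem}
\begin{proof}
This is clear in codimension at most one. So let $N$ be $S^5$, $S^6$ or $S^5\times S^1$. Write $N=sS(U)\times s'S(U')\times\{v\}$ with $\dim U\ge6$, where the middle factor is omitted if $N$ is a sphere. Put $H=\SO(U)\times\SO(U')$, with the same convention. The function
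\[
\cos\operatorname{dist}(y,N)=s|y_U|+s'|y_{U'}|+\scal{y,v}
\]
is constant on leaves. So the flows of vector fields tangent to the leaves preserve the set where it is not smooth. Hence $S(U^\perp)$ is a union of leaves, and so is $S(U'^\perp)$ if $N=S^5\times S^1$. In the latter case $|y_U|$ and $|y_{U'}|$ are constant on leaves, so every leaf lies in an $H$-orbit.

Let $N=S^j$ with $j=5,6$. Nearby leaves cover $N$, so they are diffeomorphic to $S^j$. The closest point projection to $S(U^\perp)$ maps each of them, unless it lies in $U$, submersively onto a leaf in $S(U^\perp)=S^{7-j}$. Now $S^j$ does not fiber over a circle. Nor does $S^5$ fiber over $S^2$: the fiber would be a connected $3$-manifold with fundamental group $\mathbb Z$, whereas a connected fiber of a fibration of a sphere, if not a point, is a homotopy sphere~\cite{Br}. So an open subset of $S(U^\perp)$ consists of point leaves, and then all of $S(U^\perp)$ does. Thus $y_{U^\perp}$ is constant on leaves, and again every leaf lies in an $H$-orbit.

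In both cases the regular leaves are $H$-orbits, by dimension, and the two foliations coincide.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C1}]
We saw in \S\ref{ex} that (3) implies (2), and (2) clearly implies (1). Assume (1). For $C_{8,1}$, the Main Theorem and Lemma~\ref{one} give (3). For the other systems, a regular leaf has the form $\pi_C^{-1}(rN)$ with $0<r<1$ and $N$ regular. By Table~\ref{T}, either $N=\sphere^m$ and $C$ is $C_{5,1}$, $C_{6,1}$ or $C_{9,1}$, or $C=C_{6,1}$ and $N$ is a round hypersphere. This gives (3).

Suppose now that the dimension assumption fails. If $\fol_0$ consists of points, the foliation is $\fol_C$, which is inhomogeneous for non-classical $C$~\cite{Rad14}. Otherwise, by~\eqref{red}, we may assume that $C=C_{8,1}$ and $\dim\fol_0\le3$. Suppose that the leaves are the orbits of $\g\subset\so(16)$. By Lemma~\ref{refl}(2), $[A,P]$ is tangent to the leaf of $\fol_0$ through $P$, for all $A\in\g$ and $P\in\sphere^8$. The centralizer of $\RR_C$ is finite, so $\g\subset\spin(9)$. At a regular point $P$, the isotropy algebra acts trivially on the normal space of the leaf, and so it embeds in $\so(3)$. It cannot be transitive on the $7$-sphere over $P$.
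\end{proof}

\begin{proof}[Proof of Corollary~\ref{C2}]
The seven foliations have the stated properties, by the Main Theorem and Corollary~\ref{C1}. They are distinguished by the dimensions of their leaves and of their singular sets.

Conversely, let $\fol_0\circ\fol_C$ be inhomogeneous, with every leaf an orbit. Then $C$ is non-classical. If $l>8$, then $\fol_0$ consists of points by Corollary~\ref{C1}, and $C=C_{9,1}$ by Table~\ref{T}.

If $l=8$, we may take $C=C_{8,1}$. Then $\dim\fol_0\le3$, and each leaf of $\fol_0$ spans a subspace of dimension at most $4$. Singular Riemannian foliations of spheres with leaves of dimension at most $3$ are homogeneous~\cite{Rad12}. So $\fol_0$ is given by a connected group $H\subset\SO(9)$, which we may assume nontrivial.

The span of a generic orbit contains a copy of each irreducible summand of $\RR^9$. It contains two copies of any $3$-dimensional summand that is repeated. Some summand has odd dimension, hence dimension $1$ or $3$. If there were no trivial summand, we would thus have $\RR^9=\RR^3\oplus\RR^3\oplus\RR^3$ with equivalent summands, and the span would be too large. So there is a trivial summand, and there is room for only one other type. This is either a single $\RR^3$, or a $2$-dimensional representation with multiplicity $j\le4$.
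\end{proof}

\end{document}
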